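# Multidimensional scaling from local noisy distances: the minimax rate, oracle efficiency and confidence sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe noisy squared distances between $n$ points in a convex body of dimension $d\ge2$, but only for pairs within range $r$. We show that the minimax rate for locating all points, up to a rigid motion, is $\sigma\sqrt{\log n/(nr^{d+2})}$. It is attained in polynomial time, down to a constant multiple of the connectivity radius. This is the rate of an oracle that locates each point knowing all the others, so errors need not accumulate across the network. From polylogarithmic degree on, our estimator is asymptotically equivalent to that oracle and gives simultaneous confidence ellipsoids. In contrast, the Gaussian maximum likelihood estimator can miss the optimal rate by a power of $n$.

## 1. Introduction

### 1.1 The model

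Fix $d\ge2$, a convex body $\Omega\subset\mathbb R^d$ and $\kappa\ge1$. The configuration $X=(x_1,\dots,x_n)\in\Omega^n$ is unknown. Put $x_{ij}=x_i-x_j$ and $\delta_{ij}=|x_{ij}|^2$. We observe the graph $E=\{ij:|x_{ij}|\le r\}$ and
$$y_{ij}=\delta_{ij}+\varepsilon_{ij},\qquad ij\in E .$$
The errors are independent and centered, with sub-exponential norm $\|\varepsilon_{ij}\|_{\psi_1}\le\sigma$. Their laws are unknown and may differ from edge to edge. "Gaussian noise" means i.i.d. $N(0,\sigma^2/4)$ errors. The loss is
$$\mathcal L(\hat X,X)=\min_{g\text{ rigid}}\max_i|\hat x_i-g(x_i)|.$$

Write
$$k=nr^d,\qquad s=\sigma/r^2,\qquad \ell=\log n .$$
Thus $k$ is the order of the degree and $s$ is the relative noise level. Call $X$ *regular* if
$$\kappa^{-1}nt^d\le\#\{i:|x_i-z|\le t\}\le\kappa nt^d\qquad(z\in\Omega,\ \theta r\le t\le r).$$
We assume throughout that $X$ is regular, $n$ is large, and
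$$r\le r_0,\qquad k\ge C_0\ell,\qquad n^{-10}\le s\le\sqrt k\,\ell^{-40}.\tag{1}$$
The constants $\theta,r_0$ (small) and $C_0$ (large) depend only on $(\Omega,\kappa)$.

By Chernoff's bound, an i.i.d. sample from a density bounded above and below on $\Omega$ is regular, for a suitable $\kappa$, with probability tending to one. For such samples, degree of order $\ell$ is needed even for connectivity. The upper bound on $s$ says that the oracle's error is smaller than $r$ by a polylogarithmic factor.

### 1.2 Previous results

**Complete data.** For classical scaling, Li, Tang, Charon and Priebe [13] proved a pointwise central limit theorem. Vishwanath and Arias-Castro obtained the minimax rate $\sigma\sqrt{\ell/n}$ [17] and simultaneous confidence sets [18]. Inference with missing dissimilarities is left open in [18]. Inference for matrix completion, such as [6], assumes randomly sampled entries. Here every long distance is missing.

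**Local data.** For uniform points in a cube and adversarial errors bounded by $\sigma$, Javanmard and Montanari [9] proved that a semidefinite program has average error $O(k^5\sigma/r^4)$. They noted that no method can beat $\sigma/r^2$ against such errors. Their first open direction is independent centered noise, the model above.

Other guarantees include error bounds for shortest-path methods [3, 12], and stability bounds for lateration and stress minimization [2, 4]. The explicit constant in [4] can be exponential in $n$. Shen, Wymeersch and Win [15] derived scaling laws for the Cramér–Rao lower bound. Huang, Jiradilok and Mossel [8] recover distances to accuracy about $n^{-2/(d+5)}$ on general manifolds, using measurements whose range does not shrink.

To my knowledge, neither the optimal rate nor valid confidence sets were known for local data with random noise.

### 1.3 New results

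The estimators below use $r$ and constants depending on $(\Omega,\kappa)$, but not $\sigma$. Running time is counted in real arithmetic, allowing singular value decompositions.

**Theorem 1 (minimax rate).**

(a) There is a polynomial-time estimator such that, with probability at least $1-n^{-2}$,
$$\mathcal L(\hat X,X)\le C\sigma\sqrt{\frac{\log n}{nr^{d+2}}}.$$

(b) Suppose $\kappa\ge\kappa_0(\Omega)$ and the noise is Gaussian. For every estimator there is a regular $X$ at which its loss is at least $c\sigma\sqrt{\log n/(nr^{d+2})}$ with probability at least $1/2$.

The rate is smaller than the adversarial barrier $\sigma/r^2$ by the factor $r\sqrt{\ell/k}$. For example, take constant relative noise and degree a large power of $\log n$. The barrier is then of constant order, while our error is $n^{-1/d+o(1)}$.

An oracle that knows every point except $x_i$ has linearized least-squares error
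$$\xi_i=\tfrac12J_i^{-1}\sum_{j\sim i}\varepsilon_{ij}x_{ij},\qquad J_i=\sum_{j\sim i}x_{ij}x_{ij}^\top .$$
Its covariance is
$$V_i=\tfrac14J_i^{-1}\Big(\sum_{j\sim i}\operatorname{Var}(\varepsilon_{ij})\,x_{ij}x_{ij}^\top\Big)J_i^{-1}.$$
For Gaussian noise, $V_i$ is the oracle's Cramér–Rao bound. Define $\hat V_i$ by substituting $\hat x_{ij}$ for $x_{ij}$ and $(y_{ij}-|\hat x_{ij}|^2)^2$ for $\operatorname{Var}(\varepsilon_{ij})$.

**Theorem 2 (oracle efficiency and confidence sets).** Let $k\ge\ell^{10}$. There are a polynomial-time estimator and a random rigid motion $g$ such that, with probability at least $1-n^{-2}$,
$$\max_i|\hat x_i-g(x_i+\xi_i)|\le\frac{C}{\log^2n}\cdot\frac{\sigma}{\sqrt{nr^{d+2}}}.$$
Suppose also that $V_i\succeq c\sigma^2I/(nr^{d+2})$ for all $i$. Fix $\alpha\in(0,1)$ and let $\tau_n^2$ be the $(1-\alpha)^{1/n}$ quantile of $\chi^2_d$. Then
$$\mathbb P\big(|\hat V_i^{-1/2}(\hat x_i-g(x_i))|\le\tau_n\text{ for all }i\big)\to1-\alpha .$$

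The condition on $V_i$ covers additive and multiplicative noise.

**Theorem 3 (least squares is suboptimal).** Let $X$ be the regular grid of $n$ points in $[0,1]^d$. Let the noise be Gaussian, with $Cr^{d/2}\sqrt\ell\le s\le c/\sqrt\ell$. With probability tending to one, every stationary point $Z$ of the s-stress $\sum_{ij\in E}(y_{ij}-|z_i-z_j|^2)^2$ satisfies
$$\mathcal L(Z,X)\ge c\min(r,\ s^2/k).$$

For polylogarithmic $k$ and $s=\sqrt r$, this exceeds the optimal rate by a factor $n^{1/(2d)-o(1)}$.

**Scope.** Theorem 1(b) is a worst-case bound over regular configurations. "Cramér–Rao" and "maximum likelihood" refer to the measurements with the graph held fixed. For particular configurations, the sharp cutoff at $r$ can carry additional information. I have not optimized the logarithmic exponents or the running time.

### 1.4 The method

Linearizing the distance equations at a pilot estimate leaves a nonnegative quadratic remainder. It acts like a uniform strain, and its effect accumulates over $1/r$ hops. This is the mechanism behind Theorem 3.

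We remove this bias to very high order. We split the edges into at least $\log n$ disjoint subgraphs, each of which determines the configuration stably. We then expand the remainder in a series, using different subgraphs for different factors, so that every product is unbiased.

Debiasing Taylor expansions by sample splitting is an established idea [5, 10], and the disjoint subgraphs recall color coding [1]. The pilot uses the dyadic control of rotations that goes back to John [11]. The stability estimate uses the Sobolev–Reshetnyak representation of a displacement by its strain [14].

## 2. Preliminaries and splitting of the graph

Multiply all lengths by $L=1/r$. The range becomes $1$, the domain becomes $\Omega_L=L\Omega$, the noise level becomes $s$, and $n=kL^d$. The target error is $s\sqrt{\ell/k}$.

Every point of $\Omega_L$ is the vertex of a cone in $\Omega_L$ with fixed aperture and height $cL\ge2$. The graph has diameter $O(L)$. A unit ball contains $O(k)$ nodes and meets $O(k^2)$ edges.

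Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend on $(\Omega,\kappa)$. "With high probability" (w.h.p.) means with failure probability below any prescribed power of $1/n$, at the cost of larger constants. For deterministic coefficients $c_e$, Bernstein's inequality gives
$$\Big|\sum c_e\varepsilon_e\Big|\lesssim s\big(\|c\|_2\sqrt\ell+\|c\|_\infty\ell\big)\ \text{ w.h.p.},\qquad\Big\|\sum c_e\varepsilon_e\Big\|_{L^\ell}\lesssim s\ell\|c\|_2.\tag{2}$$

Orient the edges and put $\nabla w(ij)=w_i-w_j$. For a configuration $Z$, define the rigidity operator and the space of infinitesimal rigid motions by
$$R_Zw(e)=\langle\nabla Z(e),\nabla w(e)\rangle,\qquad\mathcal N_Z=\{(Az_i+b)_i:A^\top=-A,\ b\in\mathbb R^d\}.$$
Let $\mathcal B_i$ consist of $i$ and its neighbors.

**Lemma 4.** For each $a_1\in(0,1/10]$ there is $a_0\in(0,a_1)$ with the following property. If $\theta\le a_0$, one can compute from $E$ a graph containing all pairs at distance at most $a_0$ and no pair at distance greater than $a_1$.

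*Proof.* If $|x_{ij}|\le a_0$, then $\mathcal B_i\triangle\mathcal B_j$ lies in a spherical shell of width $2a_0$. Covering the shell by balls of radius $a_0$ shows that it has at most $Ca_0k$ nodes.

Now let $a_1<|x_{ij}|\le1$, and let $\omega$ range over the unit directions of the cone at $x_i$. A spherical cap has positive width in every direction, so $|x_{ij}+\omega|^2-1=2\langle x_{ij},\omega\rangle+\delta_{ij}$ has oscillation $\gtrsim a_1$. Hence $\big||x_{ij}+\omega|-1\big|\ge ca_1$ for some $\omega$. One of the two balls of radius $ca_1/4$ centered at $x_i+(1\pm ca_1/2)\omega$ then lies in $B(x_i,1)\triangle B(x_j,1)$. So $|\mathcal B_i\triangle\mathcal B_j|\ge c'a_1^dk$.

Choose $a_0$ small and threshold $|\mathcal B_i\triangle\mathcal B_j|$ over $ij\in E$. ∎

Let $H$ be the graph obtained for $a_1=1/10$, and call its inner radius $a$. Let $h$ be a sufficiently small multiple of $a$. A set $S$ of nodes is *$m$-dense* if every ball of radius $h$ centered in $\Omega_L$ contains between $m$ and $Cm$ of its nodes. The set of all nodes is $m$-dense with $m\asymp k$. We use two facts about an $m$-dense set $S$.

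* **(D1)** If $z\in\Omega_L$ and $S\cap B(z,a/4)\subset T\subset S\cap B(z,1)$, then $|T|\asymp m$ and the empirical covariance of $T$ is $\asymp I$. Indeed, the cone at $z$ contains a regular simplex of side $ca$ near $z$, and $T$ has at least $m$ nodes within $h$ of each vertex. If $m\ge4$, the conclusion survives the deletion of two nodes.
* **(D2)** The covariance of $S$ is $\asymp L^2I$. Hence an affine map with root mean square $\gamma$ on $S$ is $O(\gamma)$ on $\Omega_L$, and its linear part is $O(\gamma/L)$.

Call $F\subset E$ *$m$-braced* if there are $m$-dense sets $S^+,S^-$ such that:

* $F$ contains all edges inside $S^+\cup S^-$;
* for each node $i$, $F$ contains all edges from $i$ to $S^+$, or all edges from $i$ to $S^-$.

Set $N=\min(\lfloor ck\rfloor,\lceil\ell^5\rceil)$ with $c$ small. For $C_0$ large, $N\ge\ell$.

**Lemma 5.** From $E$ one can compute a partition $E=E_0\sqcup\dots\sqcup E_N$ into $m$-braced sets, with $4\le m\asymp k/N$. The set $E_*=E\setminus E_0$ is $Nm$-braced.

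*Proof.* Apply Lemma 4 with $a_1=h/4$; this determines $\theta$. Take a maximal independent set of centers in the resulting graph and assign every other node to an adjacent center. The resulting cells have diameter at most $h/2$. The centers are separated, so $O(1)$ cells meet any unit ball.

Deal the nodes of each cell cyclically into $2(N+1)$ classes $S_t^\pm$, $0\le t\le N$. Each ball $B(z,h/2)$ with $z\in\Omega_L$ meets a cell with $\gtrsim k$ nodes, and that cell lies in $B(z,h)$. Every cell has $O(k)$ nodes. So every class is $m$-dense with $4\le m\asymp k/N$.

Put $S_t=S_t^+\cup S_t^-$. Give color $t$ to the edges inside $S_t$. Give an edge between $S_t$ and $S_{t'}$, $t<t'$, color $t'$ if its endpoints have the same sign, and color $t$ otherwise. Then the color class $E_t$ is braced by $S_t^\pm$, and $E_*$ is braced by $\bigcup_{t\ge1}S_t^\pm$. ∎

Every edge of $E_0$ has an endpoint in $S_0$. The partition does not depend on the noise.

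## 3. The pilot

**Proposition 6.** From $E$ and the measurements on $E_0$, one can compute in polynomial time a configuration $\Psi=(\psi_i)$ with the following property. W.h.p., after a rigid motion of $X$, the difference $u=X-\Psi$ satisfies
$$u\perp\mathcal N_\Psi,\qquad\|\nabla u\|_\infty\le\rho:=C\ell^{-31},\qquad\|u\|_\infty\lesssim\rho L.\tag{3}$$

*Proof.* Put $\eta=\ell^{-32}$.

**Step 1: short distances.** Fix $ij\in H$. Let $T$ be the set of $H$-neighbors of $i$ in $S_0\setminus\{i,j\}$. It is a clique of $E_0$ of size $\asymp m$. By truncation and the matrix Bernstein inequality, its noise matrix has operator norm $\lesssim s\ell^2\sqrt m$ w.h.p.

Apply classical scaling to $T$. That is, let $\tilde P\tilde P^\top$ be the best positive semidefinite approximation of rank at most $d$ to the double centering of $(-y_{qq'}/2)_{q,q'\in T}$, with $y_{qq}=0$. If $P$ is the centered true coordinate matrix, then $\|\tilde P\tilde P^\top-PP^\top\|_F\lesssim s\ell^2\sqrt m$. We use the inequality [16, Lemma 5.4]
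$$\min_{O\text{ orthogonal}}\|\tilde P-PO\|_F\le C\|\tilde P\tilde P^\top-PP^\top\|_F/\sigma_{\min}(P).$$
By (D1), the rows $\tilde x_q$ of $\tilde P$ have root mean square error $\lesssim s\ell^2/\sqrt m$ in a suitable frame. Project them onto the unit ball, which does not increase the errors.

Node $i$ is joined in $E_0$ to all of $T'=T\cap S_0^\pm$ for one choice of sign. Over $q\in T'$, the regression of $(|x_q|^2-\delta_{iq})/2$ on $x_q$, with intercept, has slope exactly $x_i$. Let $\tilde x_i$ be the slope computed from $\tilde x_q$ and $y_{iq}$ instead.

The design is well conditioned by (D1). Replacing $x_q$ by $\tilde x_q$ changes the noise-free empirical moments by $O(s\ell^2/\sqrt m)$. The errors $\varepsilon_{iq}$ are independent of the $\tilde x_q$, so by (2) they contribute no more than this. Do the same for $j$. Then $\tilde\delta_{ij}=|\tilde x_i-\tilde x_j|^2$ satisfies, w.h.p.,
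$$|\tilde\delta_{ij}-\delta_{ij}|\le C\ell^{9/2}s/\sqrt k\le\eta\qquad\text{for all }ij\in H.$$
The remaining steps are deterministic.

**Step 2: all distances.** A *virtual point* is a weight vector $\lambda$ on at most $d+1$ nodes, with entries in $n^{-1}\mathbb Z$, sum one, and $\|\lambda\|_1\le C_1$. Its position is $x(\lambda)=\sum\lambda_ix_i$. There are polynomially many virtual points, and they include the nodes. By the simplex in (D1), every $z\in\Omega_L$ is within $O(1/n)$ of a virtual point supported in $B(z,a/4)$, if $C_1$ is large.

Join $\lambda$ and $\lambda'$ when the union of their supports is a clique of $H$. Give this link the squared length
$$-\tfrac12\sum_{i,j}(\lambda-\lambda')_i(\lambda-\lambda')_j\,\tilde\delta_{ij}+2C_1^2\eta ,$$
where $\tilde\delta_{ii}=0$. This exceeds $|x(\lambda)-x(\lambda')|^2$ by an amount in $[0,4C_1^2\eta]$. So the shortest-path distance $D_{ij}$ is at least $|x_{ij}|$.

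For an upper bound, use the direct link if $|x_{ij}|\le a$. Otherwise cut the segment $[x_i,x_j]$ into pieces of length between $a/4$ and $a/2$, and follow virtual points near the cuts. This gives
$$|D_{ij}^2-\delta_{ij}|\lesssim\eta(1+\delta_{ij})\qquad\text{for all }i,j.$$
By polarization, we can estimate $\langle x_{ij},x_{i'j'}\rangle$ to within $O(\eta t^2)$ whenever the four nodes lie in a ball of radius $t\ge1$.

**Step 3: a common orientation.** Choose $J$ with $\max D_{ij}\le2^J\lesssim L$. Fix a node $i$. For $0\le p\le J$, consider the $(d+1)$-tuples of nodes within $D$-distance $2^p$ of $i$. Choose the tuple whose $d$ differences from its first node have the estimated Gram matrix with the largest least eigenvalue.

Let the columns of $F_p$ be the true differences. By the cone property, its singular values are $\asymp2^p$. The top tuple, for $p=J$, can be taken to be the same for all $i$.

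Let $\tilde F_J$ be the square root of the estimate of $F_J^\top F_J$. After an orthogonal transformation of $X$, we have $\tilde F_JF_J^{-1}=I+O(\eta)$. Recursively, define $\tilde F_p$ as $\tilde F_{p+1}^{-\top}$ times the estimate of $F_{p+1}^\top F_p$. The matrices $U_p=\tilde F_pF_p^{-1}$ satisfy
$$U_p=U_{p+1}^{-\top}(I+O(\eta)).$$
Thus $U_0$ is a product of $J+1$ matrices, each of the form $I+O(\eta)$ or the inverse transpose of one. So $U_0=I+O(\eta\ell)$. For $ij\in E$, multiplying the estimate of $F_0^\top x_{ij}$ by $\tilde F_0^{-\top}$ gives a vector $\tilde x_{ij}=x_{ij}+O(\eta\ell)$.

**Step 4: integration.** By linear programming, choose $\Psi$ to minimize the largest absolute coordinate of $\nabla\Psi(e)-\tilde x_e$ over $e\in E$. Comparison with $X$ gives $\|\nabla(X-\Psi)\|_\infty\lesssim\eta\ell$. After a translation, $\|X-\Psi\|_\infty\lesssim\eta\ell L$.

Now move $X$ rigidly to minimize $\sum|x_i-\psi_i|^2$. By (D2), both bounds persist up to constants. The first-order conditions give $u\perp\mathcal N_X$. Since $\langle u_i,Au_i\rangle=0$ for skew $A$, also $u\perp\mathcal N_\Psi$. ∎

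In Sections 4 and 5 we condition on the noise on $E_0$, assume (3), and let $X$ and $\Omega_L$ denote the moved copies. Put $v=\nabla u$.

## 4. A stable left inverse of the rigidity operator

**Proposition 7.** Let $F$ be $m$-braced, with $1\lesssim M:=k/m\lesssim\ell^5$. There is a linear map $K:\mathbb R^E\to(\mathbb R^d)^n$ that reads only the coordinates in $F$, satisfies $KR_\Psi w=w$ for all $w\perp\mathcal N_\Psi$, and obeys
$$\|\nabla K\|_{\infty\to\infty}+\|\nabla K\|_{2\to2}\lesssim M^2\ell,\tag{4}$$
$$\|K\|_{2\to\infty}\lesssim M^2/\sqrt k,\qquad\max_i\|\mathbf 1_{\mathcal B_i}K\|_{2\to2}\lesssim M^2\sqrt{\ell/k}.\tag{5}$$

*Proof.* We first invert $R_X$. Let $w$ be arbitrary and $f=R_Xw$, with $f_{ii}=0$.

**Step 1: the strain of an interpolant.** For weight vectors $\alpha,\beta$ with zero sum, expanding $f_{ij}$ gives
$$\langle x(\alpha),w(\beta)\rangle+\langle x(\beta),w(\alpha)\rangle=-\sum_{i,j}\alpha_i\beta_jf_{ij},\tag{6}$$
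where $w(\alpha)=\sum\alpha_iw_i$.

For each sign there are smooth functions $\varphi_j^\pm$, $j\in S^\pm$, on a neighborhood of $\Omega_L$, which vanish outside $B(x_j,1/5)$ and satisfy
$$\sum_j\varphi_j^\pm(z)=1,\qquad\sum_j\varphi_j^\pm(z)x_j=z,\qquad|\varphi_j^\pm|+|D\varphi_j^\pm|\lesssim1/m.$$
To construct them, cover $\Omega_L$ with bounded overlap by balls of radius $1/10$ centered in $\Omega_L$. On one ball, let $T$ be its nodes in $S^\pm$, with mean $\bar x$ and covariance $\Sigma$. Use the weights $|T|^{-1}\big(1+(x_j-\bar x)^\top\Sigma^{-1}(z-\bar x)\big)$ for $j\in T$. Blend these with a smooth partition of unity with bounded gradients. The bounds follow from (D1).

Set $\bar w(z)=\sum_j\varphi_j^+(z)w_j$. We use (6) twice.

* With $\alpha=\partial_\mu\varphi^+(z)$ and $\beta=\partial_\nu\varphi^+(z)$, it expresses $\partial_\mu\bar w_\nu(z)+\partial_\nu\bar w_\mu(z)$ in terms of $f$. The coefficients are $O(m^{-2})$ and are supported on edges inside $B(z,1/5)$.
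* With $\alpha=\mathbf 1_i-\varphi^+(x_i)$ and $\beta=\partial_\nu\varphi^\pm(x_i)$, we have $x(\alpha)=0$. So it expresses the $\nu$th coordinate of $w_i-\bar w(x_i)$ in terms of $f$. Choose the sign for which $F$ joins $i$ to $S^\pm$. The coefficients are $O(m^{-1})$ on edges at $i$, $O(m^{-2})$ on other edges inside $B(x_i,1/5)$, and zero elsewhere.

Both expressions use only edges of $F$.

**Step 2: integrating the strain.** Let $\chi$ be a fixed smooth probability density supported inside $\Omega$, rescaled to $\Omega_L$. Average Taylor's formula for $\bar w(x)$ over the base point against $\chi$. A change of variables in the remainder gives
$$\bar w(x)=\int\chi(z)\big[\bar w(z)+D\bar w(z)(x-z)\big]dz+\sum_{\mu,\nu}\int G_{\mu\nu}(x,z)\,\partial_\mu\partial_\nu\bar w(z)\,dz,$$
$$G_{\mu\nu}(x,z)=(x-z)_\mu(x-z)_\nu\int_1^\infty\chi(x+t(z-x))\,t^{d-1}dt .$$
For $x\in\Omega_L$, the function $G_{\mu\nu}(x,\cdot)$ is smooth away from $x$ and supported in $\Omega_L$. Only $t\lesssim L/|x-z|$ contributes, so derivatives of $G_{\mu\nu}$ of order $j\le2$ are $O(|x-z|^{2-d-j})$.

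Let $\mathsf e$ be the symmetric part of $D\bar w$. Then
$$\partial_\mu\partial_\nu\bar w_\lambda=\partial_\mu\mathsf e_{\lambda\nu}+\partial_\nu\mathsf e_{\lambda\mu}-\partial_\lambda\mathsf e_{\mu\nu}.$$
Substitute this in the second integral and integrate by parts. The boundary term on a small sphere around $x$ tends to zero. In the first integral, split $D\bar w$ into its symmetric and skew parts. We obtain
$$\bar w(x)=\zeta(x)+\int_{\Omega_L}\Gamma(x,z)\mathsf e(z)\,dz,\qquad|\Gamma|\lesssim|x-z|^{1-d},\quad|D_x\Gamma|\lesssim|x-z|^{-d},$$
where $\zeta$ is an infinitesimal rigid motion.

Together with Step 1, this defines a matrix $K^0$ that reads only $F$ and satisfies $K^0R_Xw-w\in\mathcal N_X$ for all $w$. Write $[\cdot,\cdot]$ for one plus the distance between two nodes or edges. The entries satisfy
$$\begin{aligned}|K^0(i,e)|&\lesssim M^2\big(k^{-1}\mathbf 1_{i\in e}+k^{-2}[i,e]^{1-d}\big),\\|\nabla K^0(e',e)|&\lesssim M^2\big(k^{-1}\mathbf 1_{e\cap e'\ne\emptyset}+k^{-2}[e',e]^{-d}\big).\end{aligned}\tag{7}$$
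For nearby edges the second bound follows from the first. For distant edges, integrate $D_x\Gamma$ along $e'$.

**Step 3: fixing the rigid motion.** Take a basis of $\mathcal N_X$ consisting of unit translations and fields $A(x_i-\bar x)/L$, where $\bar x$ is the mean of $X$. These fields are bounded and have gradients $O(1/L)$. By (D2), their Gram matrix is $\asymp nI$. By (3), the corresponding basis of $\mathcal N_\Psi$ differs from this one by $O(\rho)$ entrywise.

Hence the projection $\Pi$ onto $\mathcal N_X$ along $\mathcal N_\Psi^\perp$ exists, and
$$\|\Pi w\|_\infty+L\|\nabla\Pi w\|_\infty\lesssim n^{-1}\sum_i|w_i|.$$
For a column of $K^0$, the right side is $O(M^2k^{-2}L^{1-d})$. So $K^1=(I-\Pi)K^0$ also obeys (7), and $K^1R_Xw=w$ for $w\perp\mathcal N_\Psi$.

**Step 4: norms.** By (7), the row and column sums of $|\nabla K^1|$ are $O(M^2\ell)$. Schur's test gives (4) for $K^1$. Since $d\ge2$,
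$$\sum_e k^{-4}[i,e]^{2-2d}\lesssim k^{-2}\sum_{1\le t\lesssim L}t^{1-d}\lesssim\ell/k^2\lesssim1/k .$$
This gives the first bound in (5). For the second, treat the two terms of (7) separately. The matrix $k^{-1}\mathbf 1_{i\in e}$ has norm $O(k^{-1/2})$ by Schur's test. The other term, restricted to $O(k)$ rows, has Frobenius norm $O(\sqrt{\ell/k})$.

**Step 5: from $X$ to $\Psi$.** Define $Tf(e)=\langle v_e,\nabla K^1f(e)\rangle$. On both $\ell^2(E)$ and $\ell^\infty(E)$, its norm is at most $C\rho M^2\ell\le1/2$. For $w\perp\mathcal N_\Psi$ we have $R_\Psi w=(I-T)R_Xw$. Therefore $K=K^1(I-T)^{-1}$ is the required left inverse and satisfies (4) and (5). It vanishes on vectors supported outside $F$, because $K^1$ and $T$ do. ∎

We draw two consequences.

**The color classes.** For $1\le t\le N$ there is a left inverse $K_t$ reading only $E_t$ such that $P_t=\nabla K_t$ satisfies
$$\|P_t\|_{\infty\to\infty},\quad\|P_t\|_{2\to2},\quad\sqrt k\,\|P_t\|_{2\to\infty}\ \le\ \Lambda:=C\ell^{11}.\tag{8}$$
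The existence proof used $X$, but such a $K_t$ can be computed from $\Psi$ and $E$ alone. The left-inverse and support conditions are linear constraints. Subject to them, minimize the largest of the three norms, up to a constant factor. This is a semidefinite program of polynomial size.

**Least squares on $E_*$.** Let $R$ be $R_\Psi$ restricted to $E_*$, and let $K$ be given by Proposition 7 for $E_*$, where $M\asymp1$. Then $\ker R=\mathcal N_\Psi$, and the pseudoinverse satisfies $R^+=K(RR^+)$. As $RR^+$ is an orthogonal projection, $R^+$ inherits (5).

It follows that the rows of the symmetric matrix $RR^+$ have norm $O(k^{-1/2})$. Using $R^+=R^+(RR^+)$ and Cauchy–Schwarz for the entries, we get
$$\|R^+\|_{2\to\infty}\lesssim k^{-1/2},\qquad|R^+(i,e)|\lesssim k^{-1},\qquad\|\mathbf 1_{\mathcal B_i}R^+\|_{2\to2}\lesssim\sqrt{\ell/k}.\tag{9}$$

## 5. Removing the bias: proof of Theorem 1(a)

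For vector fields $U,U'$ on the edges, let $U\cdot U'$ be their edgewise inner product. Put
$$f=\tfrac12(\delta-|\nabla\Psi|^2),\qquad\hat f=\tfrac12(y-|\nabla\Psi|^2)=f+\tfrac12\varepsilon .$$
Then $f=R_\Psi u+\frac12v\cdot v$ exactly. Hence $\|f\|_\infty\le3\rho$, and
$$v=P_t\big(f-\tfrac12v\cdot v\big)\qquad\text{for every }1\le t\le N.\tag{10}$$

We expand (10) repeatedly, using a new color each time. For $1\le p\le q\le N$, define recursively
$$W_{p,p}=P_p\hat f,\qquad W_{p,q}=-\tfrac12P_pQ_{p+1,q}\quad(p<q),\qquad Q_{p,q}=\sum_{t=p}^{q-1}W_{p,t}\cdot W_{t+1,q}.$$
The estimator is
$$\boxed{\ \hat X=\Psi+R^+\big(\hat f-\tfrac12\hat Q\big),\qquad\hat Q=\sum_{q=1}^NQ_{1,q}.\ }$$
Here $R^+$ reads the coordinates in $E_*$. The recursion takes $O(N^3)$ operations on edge fields.

The field $W_{p,q}$ depends only on the noise of colors $p,\dots,q$. So **the two factors of each product are independent**.

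For a random edge field $U$, define
$$\|U\|_*=\big\|\,\|U\|_\infty\big\|_{L^\ell},\qquad\Phi(U)=\sup_{\|c\|_2\le1}\|\langle c,U-\mathbb EU\rangle\|_{L^\ell}.$$

**Lemma 8.** We have $\Phi(\hat Q)\lesssim s\ell^{-3}$ and $\|\mathbb E\hat Q-v\cdot v\|_\infty\le\ell^{-N}$.

*Proof.* **Fluctuations.** For independent $U,U'$,
$$\|U\cdot U'\|_*\le\|U\|_*\|U'\|_*,\qquad\Phi(U\cdot U')\le\Phi(U)\|U'\|_*+\|U\|_*\Phi(U').$$
For the second inequality, write the centered product as $(U-\mathbb EU)\cdot U'+\mathbb EU\cdot(U'-\mathbb EU')$, and condition on $U'$ in the first term. By (8), applying $P_t$ multiplies $\|\cdot\|_*$ and $\Phi$ by at most $\Lambda$.

A maximum over at most $n^2$ edges costs only a constant factor in $L^\ell$. So (2) and (8) give $\|W_{p,p}\|_*\lesssim\Lambda(\rho+\ell s/\sqrt k)$, and therefore
$$\|W_{p,p}\|_*\le A:=C\Lambda\rho\asymp\ell^{-20},\qquad\Phi(W_{p,p})\le B:=C\Lambda\ell s\asymp\ell^{12}s .$$
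Note that $\rho\le A$ and $\Lambda NA\le\ell^{-2}$. We claim that
$$\|W_{p,q}\|_*\le A\ell^{-(q-p)},\qquad\Phi(W_{p,q})\le B\ell^{-(q-p)}.\tag{11}$$
If (11) holds for the factors of $Q_{p,q}$, then
$$\|Q_{p,q}\|_*\le NA^2\ell^{-(q-p-1)},\qquad\Phi(Q_{p,q})\le2NAB\,\ell^{-(q-p-1)}.$$
Applying this to $Q_{p+1,q}$ and using $\Lambda NA\le\ell^{-2}$ proves (11) by induction on $q-p$. Since $Q_{1,1}=0$, summing gives $\Phi(\hat Q)\le4NAB\lesssim s\ell^{-3}$.

**Bias.** For $1\le p\le N+1$, put
$$Z_p=v-\sum_{q=p}^N\mathbb EW_{p,q},\qquad Y_p=v\cdot v-\sum_{q=p}^N\mathbb EQ_{p,q}.$$
Equation (10) gives $Z_p=-\frac12P_pY_{p+1}$ for $p\le N$. By independence, $\sum_q\mathbb EQ_{p,q}=\sum_{t=p}^N\mathbb EW_{p,t}\cdot(v-Z_{t+1})$. Hence
$$Y_p=Z_p\cdot v+\sum_{t=p}^N\mathbb EW_{p,t}\cdot Z_{t+1}.$$

We show by downward induction that $\|Z_p\|_\infty\le A\ell^{-(N+1-p)}$. This holds for $Z_{N+1}=v$. If it holds for all indices at least $p$, then (11) gives
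$$\|Y_p\|_\infty\le(N+1)A^2\ell^{-(N-p)}.$$
For $p\ge2$ it follows that $\|Z_{p-1}\|_\infty\le\Lambda NA^2\ell^{-(N-p)}\le A\ell^{-(N+2-p)}$, as required. Finally, $p=1$ gives $\|Y_1\|_\infty\le\ell^{-N}$. ∎

Since $R^+Ru=u$,
$$\hat X-X=\tfrac12R^+\varepsilon-\tfrac12R^+(\hat Q-\mathbb E\hat Q)-\tfrac12R^+(\mathbb E\hat Q-v\cdot v).$$
By (9), Lemma 8 and Markov's inequality in $L^\ell$, the second term is $O(s\ell^{-3}/\sqrt k)$ at every node, w.h.p. The third is $O(n\ell^{-N}/\sqrt k)$. This is smaller, because $N\ge\ell$ and $s\ge n^{-10}$. Thus, w.h.p.,
$$\big\|\hat X-X-\tfrac12R^+\varepsilon\big\|_\infty\lesssim s\ell^{-3}/\sqrt k.\tag{12}$$
By (2) and (9), $\|R^+\varepsilon\|_\infty\lesssim s(\sqrt{\ell/k}+\ell/k)\lesssim s\sqrt{\ell/k}$ w.h.p. Multiplying by $r$ proves Theorem 1(a). ∎

## 6. Proof of Theorem 2

Now $k\ge\ell^{10}$, so $N=\lceil\ell^5\rceil$. Put $\gamma=s\ell^{-2}/\sqrt k$.

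**The expansion.** Let $w=\frac12R^+\varepsilon$ and $\psi_{ij}=\psi_i-\psi_j$. The normal equation at node $i$ reads
$$w_i=\tfrac12\tilde J_i^{-1}\sum_j\varepsilon_{ij}\psi_{ij}+\tilde J_i^{-1}\sum_j\psi_{ij}\psi_{ij}^\top w_j,\qquad\tilde J_i=\sum_j\psi_{ij}\psi_{ij}^\top,$$
with sums over $ij\in E_*$.

Suppose $i\notin S_0$. Only $O(k/N)$ edges at $i$ lie in $E_0$. By (D1), $J_i\asymp kI$, and $\|\tilde J_i-J_i\|\lesssim k\ell^{-5}$. The difference $w_i-\xi_i$ has three parts, each $O(\gamma)$ w.h.p. by (2).

1. The second term of the normal equation is a linear function of $\varepsilon$. By the last bound in (9), its coefficients have Euclidean norm $O(\sqrt\ell/k)$.
2. On $E_*$, the coefficients of the first term differ from those of $\xi_i$ by $O(\ell^{-5}/k)$ each.
3. The part of $\xi_i$ coming from $E_0$ has $O(k/N)$ coefficients of size $O(1/k)$. Its length is unchanged by moving $X$, so we apply (2) to it without conditioning.

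With (12), this proves the expansion for all $i\notin S_0$.

Run the estimator again with the roles of $S_0$ and $S_1$ exchanged. That run has the same expansion, in its own frame, for $i\notin S_1$. Align it rigidly to the first run by least squares over the nodes outside $S_0\cup S_1$. These nodes form a dense set, and $\max_i|\xi_i|=o(1)$ w.h.p. By (D2), the two frames then agree to within $O(\gamma)$ at all nodes. Use the second run on $S_0$ and the first elsewhere. This proves the first assertion.

**The covariance estimate.** By equivariance we may take $g$ to be the identity. Let $\gamma'=s\sqrt{\ell/k}$, so that $\gamma'\le\min(\ell^{-39},s\ell^{-9/2})$. W.h.p., on all edges,
$$\hat x_{ij}=x_{ij}+O(\gamma'),\qquad y_{ij}-|\hat x_{ij}|^2=\varepsilon_{ij}+O(\gamma'),\qquad|\varepsilon_{ij}|\lesssim s\ell .$$
Hoeffding's inequality after truncation gives, w.h.p.,
$$\Big\|k^{-1}\sum_{j\sim i}(\varepsilon_{ij}^2-\mathbb E\varepsilon_{ij}^2)\,x_{ij}x_{ij}^\top\Big\|\lesssim s^2\ell^{5/2}/\sqrt k\le s^2\ell^{-2}.$$
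As $V_i\asymp(s^2/k)I$, it follows that $V_i^{-1/2}\hat V_iV_i^{-1/2}=I+O(\ell^{-2})$. With $U_i=V_i^{-1/2}\xi_i$, we obtain, uniformly in $i$,
$$|\hat V_i^{-1/2}(\hat x_i-x_i)|=(1+O(\ell^{-2}))|U_i|+O(\ell^{-2}).\tag{13}$$

**Coverage.** Let $\lambda=-\log(1-\alpha)$. We have $\tau_n\asymp\sqrt\ell$, and $\mathbb P(\chi_d^2>\tau^2)\sim\lambda/n$ whenever $\tau=\tau_n+O(1/\ell)$. By (13), it suffices to show that $\mathbb P(\max_i|U_i|\le\tau)\to e^{-\lambda}$ for such $\tau$.

We use the following consequence of [7, Theorem 4.3], also quoted in [18]. Let $U$ be a sum of $\asymp k$ independent centered vectors with $\psi_1$-norms $O(k^{-1/2})$, and suppose its covariance is $I$. Then, for $1\le\tau\le ck^{1/6}$,
$$\frac{\mathbb P(|U|>\tau)}{\mathbb P(\chi_d^2>\tau^2)}=1+O\Big(\frac{\tau(\tau^2+\log k)}{\sqrt k}\Big).$$

Fix an integer $\nu$ and any $\nu$ distinct nodes. Delete from their vectors $U_i$ the terms belonging to edges among these nodes. Outside an event of probability $n^{-\nu-1}$, each vector changes by $O(\ell/\sqrt k)$. The modified vectors are independent and have covariances $I+O(1/k)$.

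Standardizing them and applying the displayed estimate shows that all $\nu$ norms $|U_i|$ exceed $\tau$ with probability $(1+o(1))(\lambda/n)^\nu$, uniformly in the choice of nodes. So the $\nu$th factorial moment of $\#\{i:|U_i|>\tau\}$ tends to $\lambda^\nu$. This count converges to a Poisson variable of mean $\lambda$, and it vanishes with limiting probability $e^{-\lambda}=1-\alpha$. ∎

## 7. Lower bounds

### Proof of Theorem 1(b)

Choose a constant $b$, much smaller than $\theta$, with $b^{-2}\notin\mathbb Z$. Take as sites the points of $b\mathbb Z^d\cap\Omega_L$ at distance at least $b$ from the boundary. Distances between sites stay a fixed amount away from $1$. Distribute the nodes among the sites as evenly as possible. Each site receives at least three.

Obtain $X^{(i)}$ by moving node $i$ a distance $\Delta=cs\sqrt{\ell/k}=o(1)$. These $n$ configurations have the same graph, and they are regular if $\kappa\ge\kappa_0(\Omega)$. For $c$ small, their pairwise Kullback–Leibler divergences are at most $Ck\Delta^2/s^2\le\ell/10$.

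For $i\ne j$, take a third node at the site of $i$. Its distance to $i$ is $\Delta$ in $X^{(i)}$ and $0$ in $X^{(j)}$. So $\mathcal L(X^{(i)},X^{(j)})\ge\Delta/2$. By Fano's inequality, every estimator has loss at least $\Delta/4$ with probability at least $1/2$ at some $X^{(i)}$. ∎

### Proof of Theorem 3

With probability tending to one,
$$\|\varepsilon\|_\infty\lesssim s\sqrt\ell,\qquad\Big|\sum_e\varepsilon_e\delta_e\Big|\lesssim s\sqrt{nk\ell},\qquad\|R_X^\top\varepsilon\|_2^2\gtrsim nks^2.\tag{14}$$
The last bound follows from Chebyshev's inequality. This Gaussian quadratic form has mean $\asymp nks^2$ and variance $O(nk^2s^4)$, since $\|R_X\|_{2\to2}^2\lesssim k$.

Let $Z=X+w$ be a stationary point, moved rigidly so that $\tau=\|w\|_\infty$ is its loss. We may assume that $\tau$ is below a small constant, since otherwise the claim holds. Put $v=\nabla w$. The residuals are $\omega_e=\varepsilon_e-2\langle x_e,v_e\rangle-|v_e|^2$, and they are uniformly below a small constant. Stationarity says that
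$$\sum_{j\sim i}\omega_{ij}(x_{ij}+v_{ij})=0\qquad\text{for all }i.\tag{15}$$

First, (15) gives $|\sum_j\varepsilon_{ij}x_{ij}|\lesssim\sum_j|v_{ij}|$. Squaring, summing over $i$ and using (14) yields $\sum_e|v_e|^2\gtrsim ns^2$.

Second, $\sum_e|v_e|^2\lesssim\sum_e\delta_e|v_e|^2$. To see this, take an edge $ij$ shorter than $1/4$. There are $\gtrsim k$ nodes $q$ with $1/2\le|x_{iq}|\le3/4$, and for these both $iq$ and $jq$ are edges of length at least $1/4$. Average $|v_{ij}|^2\le2|v_{iq}|^2+2|v_{jq}|^2$ over such $q$. Each long edge receives total weight $O(1)$.

Third, take the inner product of (15) with $x_i-w_i$ and sum over $i$. This gives $\sum_e\omega_e(\delta_e-|v_e|^2)=0$, that is,
$$\sum_e(\delta_e+\omega_e)|v_e|^2=\sum_e\varepsilon_e\delta_e-2\sum_i\Big\langle w_i,\sum_{j\sim i}\delta_{ij}x_{ij}\Big\rangle .$$
By the first two points and the smallness of $\omega$, the left side is $\gtrsim ns^2$. By symmetry of the grid, $\sum_j\delta_{ij}x_{ij}$ vanishes except at the $O(n/L)$ nodes within distance $1$ of the boundary, where it is $O(k)$. Hence
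$$ns^2\lesssim s\sqrt{nk\ell}+\tau nk/L .$$
Since $s\ge C\sqrt{k\ell/n}$, the first term on the right can be absorbed. So $\tau\gtrsim Ls^2/k$. Multiplying by $r$ completes the proof. ∎
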